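# Exact Analysis of Random QUBO as a Spin Glass without an Overlap Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the random ensemble behind the standard QUBO testbeds. At a fixed density of ones, it is equivalent to a Sherrington-Kirkpatrick spin glass in an independent Gaussian field. We prove that this spin glass has no overlap gap at zero temperature. As a result, for every ε > 0, a fixed number of matrix-vector products solves random QUBO to within a factor 1 − ε, with no unproved hypothesis. We also determine the redundancy that had been observed numerically in these instances. Asymptotically, all near-optimal solutions have the same density of ones, between 0.62 and 0.635. They also have the same fraction of spins aligned with their row sums, between 0.76 and 0.82. For Gaussian weights, a simple iteration predicts more than 88% of the variables of every near-optimal solution, and no other prediction does better for all of them at once.

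## I. Introduction

Quadratic unconstrained binary optimization (QUBO) asks for the minimum of a quadratic form in $N$ Boolean variables. Although it is NP-hard, heuristics handle its customary random testbeds at sizes well beyond those reached for the Sherrington-Kirkpatrick (SK) spin glass. Boettcher [1] traced this to the row sums of the weight matrix, which act as external fields on the Ising variables. In the best-known solutions about 80% of the spins follow their field, and a greedy rule comes within about 3% of the best-known cost. These findings are numerical. They leave open whether the last few percent can be gained efficiently, and how much of a solution can be known in advance.

On the rigorous side, Parisi formulas for general spins describe the optimal value [2,3], and Refs. [4,5] study its concentration and universality for QUBO. For the SK model, message passing is asymptotically optimal if there is no overlap gap [6,7]. Sellke [8] extended this conditional result to fields that are independent of the couplings. Lopatto [9] excluded gaps in zero field, and H.-B. Chen [10] extended this to zero temperature; see also Ref. [11] for approximation of the SK model. Lopatto [12] then treated a uniform field at positive temperature.

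None of these algorithmic results covers QUBO, whose fields are functions of the couplings. Nor can a gap be dismissed in advance: at low density, the same Hamiltonian is predicted to break replica symmetry discontinuously [13].

Here we prove that random QUBO can be solved to any fixed relative accuracy in time linear in the size of the input. We also find the exact relation between its near-optimal solutions and its row sums. The new ingredients are:

- a concavity argument that selects the density of ones;
- a class of probability densities, preserved by the Parisi flow, that admits the nonzero mean field of QUBO;
- an induction showing that each message-passing iterate is the conditional mean of every near-optimal solution.

The inequalities of Lemma 2 and the identity in Lemma 4 are due to Lopatto [9], and we reprove them. The two-stage design of the solver and its branching version follow Sellke [8].

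In Sec. II, we map QUBO to a spin glass and state our results. In Sec. III, we exclude an overlap gap. In Sec. IV, we construct the solver, and in Sec. V we determine the magnetization of near-optimal solutions. Sec. VI concludes with the questions that remain open.

## II. Relation Between QUBO and a Spin Glass in a Field

### A. QUBO at Fixed Density

Let the weights $q_{ij}=q_{ji}$, $i\le j$, be i.i.d. with a fixed law of mean zero, variance $s^2>0$, and finite moments of all orders. This includes the ensemble of Ref. [1], with uniform integer weights at 10% filling. Put $\langle a,b\rangle=N^{-1}\sum_i a_ib_i$ and $W=(q_{ij})/(s\sqrt N)$. Minimizing $E=-\sum_{ij}q_{ij}x_ix_j$ over $x\in\{0,1\}^N$ is the same as maximizing

$$H(\sigma)=\tfrac12\langle y,Wy\rangle=-\frac{2E}{sN^{3/2}},\qquad y=2x=1+\sigma. \tag{1}$$

We write "w.h.p." for "with probability tending to one as $N\to\infty$". W.h.p. $\|W\|\le3$, and $\max_i|W_{ii}|\to0$ in probability, so the diagonal is immaterial. For Gaussian weights we may therefore take $W$ from the Gaussian orthogonal ensemble.

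For two configurations with magnetization $\langle\sigma,1\rangle=\mu$ and overlap $R=\langle\sigma,\sigma'\rangle$, we then have

$$N\,\mathrm{Cov}\big(H(\sigma),H(\sigma')\big)=\tfrac12(R+v)^2=\tfrac12R^2+vR+\tfrac12v^2,\qquad v=1+2\mu. \tag{2}$$

The density of ones is $\rho=(1+\mu)/2$. For $\rho\ge1/4$, Eq. (2) describes an SK model in an *independent* Gaussian field of variance $v$, plus a random constant. The Lagrange multiplier for $\mu$ supplies the mean $h$ of that field.

### B. The Parisi Solution

Let $\gamma\ge0$ be nondecreasing, right-continuous and integrable on $[0,1)$, and set $\gamma(t)=0$ for $t<0$. Let $u=u_\gamma$ solve

$$u_t+\tfrac12\big(u_{xx}+\gamma u_x^2\big)=0,\qquad u(1,x)=|x|. \tag{3}$$

For $v\ge0$, define

$$P(\gamma;v,h)=u(-v,h)-\tfrac12\int_0^1t\gamma(t)\,dt,\qquad S(v,h)=\min_\gamma P(\gamma;v,h).$$

With $B$ a Brownian motion started at time $-v$, put

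$$dX_t=\gamma u_x\,dt+dB_t,\quad X_{-v}=h,\qquad M_t=u_x(t,X_t),\quad \Gamma(t)=\mathbb EM_t^2,\quad C=u_{xx}.$$

We use the following standard facts [7,8,14,15].

**(P1)** The minimum $S(v,h)$ is attained. It is the limiting maximum per spin of the SK model in i.i.d. $\mathcal N(h,v)$ fields [8, Theorem 1].

**(P2)** The solution $u$ is even, convex and 1-Lipschitz in $x$, and $|u_\gamma-u_{\gamma'}|\le\frac12\|\gamma-\gamma'\|_1$. Away from $t=1$, its $x$-derivatives are bounded and continuous. A *regularization* replaces $\gamma$ by a nondecreasing step function $\gamma_n<\beta_n$, and $|x|$ by $\beta_n^{-1}\log\cosh\beta_nx$. If $\gamma_n\to\gamma$ in $L^1$ and $\beta_n\to\infty$, then the $x$-derivatives of $u$, as well as $\Gamma$ and $\Gamma'$, converge uniformly away from $t=1$.

**(P3)** The derivative of $P$ in the direction $\gamma'-\gamma$ is $\frac12\int_0^1(\gamma'-\gamma)(\Gamma-t)\,dt$. Itô's formula gives $dM=C\,dB$ and $\Gamma'=\mathbb EC^2$. On an interval where $\gamma\equiv m$, it also gives

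$$\Gamma''=\mathbb E\big(C_x^2-2mC^3\big),\qquad \Gamma'''=\mathbb E\big(C_{xx}^2-12mCC_x^2+6m^2C^4\big). \tag{4}$$

The following conditions single out the field that belongs to QUBO.

**Lemma 1.** *There are $\mu\in(0,1)$ and $h>0$ such that, with $v=1+2\mu$ and $\gamma$ minimizing $P(\cdot\,;v,h)$,*

$$u_x(-v,h)=\mu,\qquad u_{xx}(-v,h)=h. \tag{5}$$

*Proof.* By (P1), $S$ is convex in $(\sqrt v,h)$. At each point with $v>0$ it is touched from above by the smooth function $P(\gamma;\cdot,\cdot)$, where $\gamma$ is the minimizer at that point. Hence $S$ is $C^1$, with $S_h=u_x(-v,h)$ and $2S_v=u_{xx}(-v,h)$.

For $v\ge1$ and a standard normal $Z$,

$$0<u_{xx}(-v,h)=v^{-1/2}\,\mathbb E\big[Z\,u_x(0,h+\sqrt vZ)\big]\le1 .$$

Thus $(\mu,h)\mapsto(S_h,2S_v)$, evaluated at $(1+2\mu,h)$, maps $[0,1]^2$ continuously into itself. Brouwer's theorem gives a fixed point. It has $h>0$, and hence $0<\mu<1$. ∎

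### C. Main Results

Fix a solution of Eq. (5), and set

$$e_*=S(v,h)-h\mu,\qquad \rho_*=(1+\mu)/2.$$

We call $\sigma$ *δ-optimal* if $H(\sigma)\ge e_*-\delta$. We say that a quantity *equals $c$ on near-optimal configurations* if for every $\eta>0$ there is a $\delta>0$ such that, w.h.p., it is within $\eta$ of $c$ for all δ-optimal $\sigma$.

**Theorem 1.**

*(a) In probability, $\max H\to e_*>0$. The density of ones equals $\rho_*$ on near-optimal configurations, and $0.62<\rho_*<0.635$.*

*(b) For every $\varepsilon>0$ there is a randomized algorithm that w.h.p. finds $\sigma$ with $H(\sigma)\ge(1-\varepsilon)\max H$. It uses $O_\varepsilon(1)$ multiplications of a vector by $W$, and $O_\varepsilon(N)$ other operations.*

To describe the solutions, let $t_*$ be the smallest point in the support of the measure $d\gamma$. Set $t_{-1}=-v$ and $t_k=\Gamma(t_{k-1})$, so that $t_0=\mu^2$. We will see that $t_k\uparrow t_*<1$. Starting from $y^{-1}=0$ and the constant vector $y^0=1+\mu$, iterate

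$$z^k=Wy^k-h\,y^{k-1},\qquad y^{k+1}=1+u_x(t_k,h+z^k), \tag{6}$$

where functions act on each coordinate. The first field $z^0$ is a positive multiple of the vector of row sums.

**Theorem 2.** *Let $k=0$, or let $k$ be arbitrary and the weights Gaussian.*

*(a) For every bounded Lipschitz $\psi$, the quantity $\langle 1+\sigma-y^{k+1},\psi(z^0,\dots,z^k)\rangle$ equals $0$ on near-optimal configurations.*

*(b) The fraction of spins aligned with their row sums equals $\alpha=\frac12+\frac12\mathbb E[\mathrm{sign}(B_{t_0})M_{t_0}]$ on near-optimal configurations, and $0.76<\alpha<0.82$.*

*(c) The fraction of spins that agree with $\mathrm{sign}(h+z^k)$ equals $\alpha_k=\frac12+\frac12\mathbb E|M_{t_k}|$ on near-optimal configurations. These numbers increase to $\alpha_\infty=\frac12+\frac12\mathbb E|M_{t_*}|$, and $0.88<\alpha_\infty<1$.*

*(d) For all $\delta,\eta>0$, w.h.p. no vector in $\{\pm1\}^N$ agrees with every δ-optimal configuration on more than a fraction $\alpha_\infty+\eta$ of the sites.*

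The solver also handles a cardinality constraint. That problem asks for the principal submatrix of a given size with the largest sum.

**Theorem 3.** *Fix $\rho\in(1/4,1)$. The maximum of $H$ over configurations with $\lfloor\rho N\rfloor$ ones converges in probability to $\min_h[S(4\rho-1,h)-h(2\rho-1)]$. An algorithm as in Theorem 1(b) attains this value to within any $\varepsilon>0$.*

Theorem 3 relies on an inequality from Ref. [12], which we state in Sec. III C. Theorems 1 and 2 do not.

## III. Absence of an Overlap Gap

In this section, $v\ge0$ and $h$ are arbitrary but not both zero, and $\gamma$ minimizes $P(\cdot\,;v,h)$. We prove the following, which is the no-overlap-gap condition of Ref. [8].

**Proposition 1.** *We have $0<t_*<1$, with $\Gamma(t)>t$ on $[-v,t_*)$ and $\Gamma(t)=t$ on $[t_*,1)$.*

### A. Optimality Conditions

Let $G(t)=\int_t^1(\Gamma(t')-t')\,dt'$. Taking $\gamma'=\gamma+1_{[t,1)}$ in (P3) gives $G\ge0$ on $[0,1)$. Taking $\gamma'=0$ gives $\int G\,d\gamma\le0$. Thus $G$ vanishes on the support of $d\gamma$. Since $G'(0)=-\Gamma(0)<0$, the support does not contain $0$. Every support point is therefore an interior minimum of $G$, so

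$$\Gamma(t)=t,\qquad \Gamma'(t)\le1\qquad\text{on the support.} \tag{7}$$

The support accumulates at $1$. Otherwise the drift of $X$ would be bounded. The density of $X_t$ near the origin would then be bounded below for $t$ near $1$. Also, $u_x(t,x)=\mathbb E[\mathrm{sign}\,X_1\mid X_t=x]$ would stay away from $\pm1$ for $|x|\le\sqrt{1-t}$. This would give $1-\Gamma(t)\ge c\sqrt{1-t}$ and make $G$ negative near $1$.

Below $t_*$ we have $\gamma=0$, so $\Gamma''>0$ by Eq. (4). Eq. (7) then gives $\Gamma'<1$ and $\Gamma(t)>t$ there. Since $\Gamma$ is increasing, $t_k\uparrow t_*$.

Write $\theta=v+t_*$. For the solution of Eq. (5), we have $h=\mathbb E[M_{t_*}B_{t_*}]/\theta$ and $v\ge1$. The Cauchy-Schwarz inequality gives $h^2\le t_*/\theta\le1/2$. So QUBO satisfies

$$2h^2\le\theta. \tag{8}$$

### B. Shape of the Solution and of the Field Distribution

Lemmas 2-4 concern a regularization with parameter $\beta$ whose step function vanishes below $t_*$. We write $m$ for its value on the current step, and put

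$$\zeta=-\frac{C_x}{2C},\qquad K=\zeta-mu_x,\qquad A=K_x,\qquad D=\zeta A-A_x .$$

**Lemma 2** [9]. *For $x\ge0$, the functions $\zeta,K,A,D$ are nonnegative.*

*Proof.* On each step, $e^{mu}$ (or $u$, if $m=0$) solves the backward heat equation. Differentiating its Gaussian representation shows, one step after another, that $C\asymp e^{-2\beta|x|}$ and that all derivatives of $C$ are $O(e^{-2\beta|x|})$. So the four functions and their derivatives are bounded.

With $L=-\partial_t-\frac12\partial_x^2-(mu_x-2\zeta)\partial_x$, differentiating Eq. (3) gives

$$LK=0,\qquad LA=-(2A+mC)A,\qquad LD=-(5A+mC)D+3\zeta A^2 .$$

At $t=1$ we have $\zeta=\beta u_x$, $A=(\beta-m)C$ and $D=3\zeta A$. When $m$ drops by $\delta$ in backward time, $A$ increases by $\delta C$ and $D$ by $3\delta\zeta C$.

The maximum principle on the line preserves $A\ge0$. As $K$ is odd, $K$ and $\zeta$ are then nonnegative for $x\ge0$. Hence the source $3\zeta A^2$ is nonnegative there. Since $D$ vanishes at $x=0$, the maximum principle on the half-line preserves $D\ge0$. ∎

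In particular $\zeta_x=A+mC\ge0$, so $C$ is even and log-concave. By (P2), this also holds without regularization.

Now write the symmetrized density of $X_t$ as $e^{mu}r$, and let $V=-\log r$. The zero-field argument of Ref. [9] uses $V_{xxx}\le0$ for $x>0$, which fails at $t_*$ when $h\ne0$. We replace it with a weaker property.

**Lemma 3.** *If Eq. (8) holds, then for $t>t_*$ the function $V$ is convex and $r_{xx}/r$ is strictly increasing on $x>0$.*

*Proof.* Just before $t_*$, we have $r\propto e^{-x^2/2\theta}\cosh(hx/\theta)$. This is log-concave, and

$$\frac{r_{xx}}r=\frac{x^2+h^2-2hx\tanh(hx/\theta)}{\theta^2}-\frac1\theta .$$

For $x>0$ its derivative is at least $2x\theta^{-2}(1-2h^2/\theta)$, strictly so if $h\neq0$. Thus both properties hold initially.

By the Fokker-Planck equation, $r$ follows the forward heat flow on each step. At a jump of size $\delta$, it is multiplied by $e^{-\delta u}$. This multiplication preserves log-concavity and adds

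$$2\delta u_xV_x+\delta^2u_x^2-\delta C$$

to $r_{xx}/r$. Each added term is nondecreasing on $x>0$.

The heat flow for a time $\lambda$ also preserves log-concavity. It replaces $r_{xx}/r$ by its average under the density proportional to $\cosh(xy/\lambda)e^{-y^2/2\lambda}r(y)$ on $y>0$. These densities have a strictly increasing likelihood ratio in $x>0$. The average is therefore strictly increasing. ∎

### C. Excluding Gaps

**Lemma 4.** *If Eq. (8) holds, then on any step with $m>0$, $\Gamma''=0$ implies $\Gamma'''>0$.*

*Proof.* Put $n=K+V_x$, $c=mC$ and $w=C^2e^{mu}r$, and write $[f]=\int fw\,dx$. The weight $w$ has Gaussian tails, and all other factors below grow at most polynomially. Since $w_x=-(3\zeta+n)w$, integration by parts gives

$$[f_x]=[(3\zeta+n)f]. \tag{9}$$

Following Ref. [9], introduce the even functions

$$F_1=2\zeta^2-c,\quad F_2=n^2-n_x+\zeta^2+\zeta_x,\quad F_3=\zeta^2+c-2A,\quad F_4=\zeta(n+\zeta)-A .$$

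We claim that

$$\Gamma''=2[F_1]=-2[F_4],\qquad \Gamma'''=[F_1F_2]+2[F_3F_4]. \tag{10}$$

We have $\zeta_x=A+c$, $C_x=-2\zeta C$ and $C_{xx}=2(F_1-A)C$. So Eq. (4) gives $\Gamma''=2[F_1]$ and

$$\Gamma'''=[16\zeta^4-16A\zeta^2+4A^2-64c\zeta^2+8cA+10c^2]. \tag{11}$$

Eq. (9) with $f=\zeta$ gives $[F_4]=-[F_1]$. With $f=nF_1$, it gives $[F_1(n^2-n_x)]=[n\zeta(4A+9c-6\zeta^2)]$. Hence the terms of $[F_1F_2]+2[F_3F_4]$ that contain $n$ add up to $[nf]$, with $f=\zeta(11c-4\zeta^2)$. By Eq. (9) again,

$$[nf]=[f_x-3\zeta f]=[12\zeta^4-12A\zeta^2-67c\zeta^2+11cA+11c^2].$$

The remaining terms are

$$F_1(\zeta^2+A+c)+2F_3(\zeta^2-A)=4\zeta^4-4A\zeta^2+4A^2+3c\zeta^2-3cA-c^2 .$$

The two contributions sum to Eq. (11), which proves Eq. (10).

All four functions are nondecreasing on $x>0$, by Lemmas 2 and 3:

- $\partial_xF_1=\zeta(4A+6c)>0$.
- $F_2=r_{xx}/r+2KV_x+K^2+(\zeta^2+c)$ is strictly increasing, because $(\zeta^2+c)_x=2\zeta A$.
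- $\partial_xF_3=2D\ge0$.
- $\partial_xF_4\ge\zeta n_x-A_x\ge D\ge0$.

If $\Gamma''=0$, then $F_1$ and $F_4$ have mean zero. Both terms of $\Gamma'''$ in Eq. (10) are then covariances of nondecreasing functions of $|x|$, and the first is strictly positive. ∎

When Eq. (8) fails, we use Theorem 2.3 of Ref. [12] instead. After rescaling time to $\beta^2(t+v)$, space to $\beta x$ and $m$ to $m/\beta$, it states the following. For $h\ne0$, at any time inside a step of a regularization,

$$\Gamma\le(v+t)\Gamma'\ \text{ and }\ \Gamma''=0\quad\Longrightarrow\quad\Gamma'''>0. \tag{12}$$

*Proof of Proposition 1.* It remains to show that $\Gamma(t)=t$ on a gap $(a,b)$ between two support points. There $\gamma\equiv m>0$. As in Ref. [12], consider $J=\Gamma-t\Gamma'$. By Eq. (7), $J\ge0$ at $a$ and $b$, and

$$\int_a^bJ\,t^{-2}dt=\frac{\Gamma(a)}a-\frac{\Gamma(b)}b=0.$$

If $J\equiv0$, we are done. Otherwise $J$ is negative somewhere in $(a,b)$.

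Choose regularizations that equal $m$ on $[a,b)$ and vanish below $t_*$. By (P2), their functions $J$ eventually have a negative interior minimum. Since $J'=-t\Gamma''$, at that minimum $\Gamma''=0$, $\Gamma'''\le0$ and $\Gamma<(v+t)\Gamma'$. This contradicts Lemma 4 if Eq. (8) holds, and it contradicts Eq. (12) otherwise. ∎

## IV. Using Message Passing to Solve QUBO Problems

### A. Upper Bound and Selection of the Density

We need Guerra's bound [16] in the following form; compare Ref. [17].

**Lemma 5.** *Let $a\le1$ and $b\in\mathbb R^N$. Let $\tilde H$ be a centered Gaussian process on a nonempty set $\mathcal A\subset\{\pm1\}^N$, with $|N\,\mathrm{Cov}(\tilde H(\sigma),\tilde H(\sigma'))-\frac12(R-a)^2|\le\delta$ for all pairs. Then for every $\gamma$,*

$$\mathbb E\max_{\mathcal A}\big[\tilde H(\sigma)+\langle b,\sigma\rangle\big]\le\frac1N\sum_iu(a,b_i)-\frac12\int_a^1t\gamma\,dt+o_\delta(1).$$

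*The error depends only on $\gamma$ and $\delta$, and it vanishes for $\delta=0$.*

*Proof.* By (P2), we may take a step function $\gamma<\beta$. Take a Ruelle cascade whose overlap $Q\in[\max(a,0),1]$ has distribution function $\gamma/\beta$ below $1$. Attach to it a Gaussian process with covariance $Q^2/2N$, and independent site fields $\eta_i$ with covariance $Q-a$.

At inverse temperature $\beta N$, interpolate between two Hamiltonians, keeping $\langle b,\sigma\rangle$ fixed. The first is $\tilde H$ plus the cascade process. The second is $\langle\eta,\sigma\rangle$ plus a Gaussian constant of variance $a^2/2N$. Up to $\delta$, $N$ times the difference of their covariances is

$$\tfrac12(R-a)^2+\tfrac12Q^2-R(Q-a)-\tfrac12a^2=\tfrac12(R-Q)^2 .$$

This is nonnegative and vanishes on the diagonal. By Gaussian integration by parts, the first free energy exceeds the second by at most $\beta\delta$.

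In the first, the cascade contributes $\frac12\int_a^1t\gamma\,dt$. In the second, enlarge $\mathcal A$ to the whole cube. It then factorizes and is at most $N^{-1}\sum_iu(a,b_i)+\beta^{-1}\log2$. Finally, let $\beta\to\infty$ slowly as $\delta\to0$. ∎

Return to the solution of Eq. (5), and let the weights be Gaussian. By Eq. (2) and Lemma 5, the expected maximum of $H$ at magnetization $\nu\in[-\frac12,1)$ is at most

$$\bar e(\nu)=\min_x\big[P(\gamma;1+2\nu,x)-x\nu\big].$$

The minimizer $x(\nu)$ solves $u_x(-1-2\nu,x)=\nu$. Since $u$ obeys the heat equation at negative times, $x'=(1-C_x)/C$, and

$$\bar e'=C-x,\qquad \bar e''=\frac{CC_{xx}-C_x^2+2C_x-1}{C}.$$

For $\nu\le0$ we have $x\le0$, so $\bar e'>0$. For $\nu\ge0$, Lemma 2 gives $\bar e''\le-1/C<0$. By Eq. (5), $\bar e'(\mu)=0$. Thus $\bar e$ has its unique maximum $e_*$ at $\nu=\mu$. Moreover,

$$e_*>\bar e(0)\ge S(1,0)\ge\sqrt{2/\pi},$$

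where the last bound comes from aligning every spin with its field in (P1).

For $\nu<-\frac12$, Lemma 5 with $\gamma=0$ and $b=0$ bounds the expected maximum by $\mathbb E|\sqrt{2+2\nu}\,Z|\le\sqrt{2/\pi}$. The single configuration with $\nu=1$ has $H\to0$.

Gaussian concentration and a union bound over the $N+1$ magnetizations now give $\max H\le e_*+o(1)$. They also show that the magnetization equals $\mu$ on near-optimal configurations.

These bounds extend to general weights by Lindeberg's method [18]. For a deterministic set $\mathcal A$, the function $(\beta N)^{-1}\log\sum_{\mathcal A}e^{\beta NH}$ is within $\beta^{-1}\log2$ of $\max_{\mathcal A}H$. For fixed $\beta$, its $j$th derivative in each weight is $O(N^{-1-j/2})$ for $j\le3$. Replacing the weights one at a time therefore changes the expectation of any smooth test function of it by $O(N^{-1/2})$.

### B. Approximate Message Passing

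We use the state evolution theorem, which holds for all our weight distributions [19]. Let each site carry finitely many auxiliary standard normals $\omega$. Let $f_j$ be a Lipschitz function of $(\omega,z_0,\dots,z_{j-1})$. Define a centered Gaussian vector $(Z_j)$, independent of $\omega$, recursively by $\mathbb EZ_iZ_j=\mathbb Ef_if_j$, and assume this covariance is nonsingular. Then the iterates

$$z^j=Wf^j-\sum_{l<j}\mathbb E[\partial_lf_j]\,f^l,\qquad f^j=f_j(\omega,z^0,\dots,z^{j-1}), \tag{13}$$

together with $\omega$, have a joint empirical law that converges to that of $(\omega,Z)$ in the quadratic Wasserstein distance.

**Lemma 6.** *Let $\xi_0,\dots,\xi_n$ be independent standard normals, and let $\omega$ be an independent sequence of standard normals. Let $f_j(\omega,\xi_0,\dots,\xi_{j-1})$, $0\le j\le n$, be orthonormal in $L^2$. Let $Y(\omega,\xi_0,\dots,\xi_n)\in[0,2]$. For every $\varepsilon>0$, $n+1$ multiplications by $W$ produce a configuration that w.h.p. satisfies $|\langle1+\sigma,1\rangle-\mathbb EY|\le\varepsilon$ and*

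$$H(\sigma)\ge\sum_{j=0}^n\mathbb E[Yf_j]\,\mathbb E[Y\xi_j]-\varepsilon .$$

*Proof.* Approximate $Y$ and the $f_j$ in $L^2$ by Lipschitz functions of finitely many variables. Then restore orthonormality by the Gram-Schmidt procedure, which respects the order of dependence. In Eq. (13) we now have $Z_j=\xi_j$ and $\mathbb E\partial_lf_j=\mathbb Ef_j\xi_l$. Let $y$ be $Y$ evaluated on the iterates.

For the analysis, if $Y$ is not in the span of $f_0,\dots,f_n$, add its normalized residual as $f_{n+1}$. Summing Eq. (13) with coefficients $\mathbb E[Yf_j]$ gives

$$Wy=\sum_j\mathbb E[Yf_j]\,z^j+\sum_l\mathbb E[Y\xi_l]\,f^l .$$

Since $Y$ is independent of $\xi_{n+1}$, $\frac12\langle y,Wy\rangle$ converges to the stated sum.

Finally, round each $y_i$ independently to $0$ or $2$, preserving its mean. Apart from the negligible diagonal, the change in $H$ has mean zero and variance $O(1/N)$. ∎

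### C. Implementation for QUBO

Let $Y_t=1+M_t$. This is a martingale with $\mathbb EY_t^2=v+\Gamma(t)$. Fix a large $k$ and a small $\Delta>0$, and take the grid

$$s_j=t_j\ \ (-1\le j\le k),\qquad s_{k+1+i}=t_*+i\Delta,$$

ending at the last point $s_n<1$. Let $\xi_j$ be the normalized increment of $B$ over $[s_{j-1},s_j]$. Let $\omega$ encode the Brownian bridges between the grid points.

Set $f_0=1$. For $j\ge1$, let $f_j$ be $Y_{s_{j-1}}-Y_{s_{j-2}}$, normalized in $L^2$. The one exception is $f_{k+2}$, which we take to be an extra standard normal included in $\omega$. These functions satisfy the hypotheses of Lemma 6.

With $Y=Y_{s_n}$, we have

$$\mathbb E[Y\xi_j]=(s_j-s_{j-1})^{-1/2}\int_{s_{j-1}}^{s_j}\mathbb EC(t,X_t)\,dt .$$

Except for $j=k+1$ and $j=k+2$, we also have $\mathbb E[Yf_j]=(s_j-s_{j-1})^{1/2}$. For $j\le k$ this follows from $t_j=\Gamma(t_{j-1})$, and for $j\ge k+3$ from Proposition 1. The two exceptional terms are nonnegative. As $k\to\infty$ and $\Delta\to0$, the algorithm therefore achieves at least

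$$I=\int_{-v}^1\mathbb EC(t,X_t)\,dt .$$

To evaluate $I$, apply Itô's formula up to a time $t<1$:

$$\mathbb Eu(t,X_t)=u(-v,h)+\tfrac12\int_0^t\gamma\Gamma,\qquad \mathbb E[M_tX_t]=h\mu+\int_0^t\gamma\Gamma+\int_{-v}^t\mathbb EC .$$

Convexity and $u\ge|x|$ give $0\le u-xu_x\le u(t,0)$, which tends to zero as $t\to1$. Also $\gamma\Gamma=t\gamma$ by Proposition 1. Hence

$$I=u(-v,h)-h\mu-\tfrac12\int_0^1t\gamma\,dt=e_* .$$

This matches the upper bound. The functions used by the algorithm depend on $\varepsilon$, but not on $N$ or on the instance. This proves Theorem 1, apart from the numerical bounds, which we derive in Sec. V C.

The construction used only the first condition in Eq. (5). For Theorem 3, put $\mu=2\rho-1$ and $v=4\rho-1>0$, and choose $h$ with $S_h(v,h)=\mu$. Such an $h$ exists because $S$ is convex and $C^1$ in $h$, with slopes tending to $\pm1$. Lemma 5 and Lindeberg's method give the upper bound $S(v,h)-h\mu$, and the algorithm attains it. Flipping $O(\varepsilon N)$ spins then fixes the number of ones exactly, at a cost $O(\sqrt\varepsilon)$. This proves Theorem 3.

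## V. Magnetization of Near-Optimal Configurations

### A. The Iterates as Conditional Means

Up to time $t_*$ we have $X_t=h+B_t$, and $\mathbb EC(t,X_t)=h$ by Eq. (5). So Eq. (6) is an instance of Eq. (13). Moreover, $\mathbb EY_{t_{i-1}}Y_{t_{j-1}}=v+t_{\min(i,j)}$ is the covariance of $B$. By induction, state evolution identifies $z^j$ with $B_{t_j}$ and $y^j$ with $Y_{t_{j-1}}$.

We prove Theorem 2(a) for Gaussian weights by induction on $k$, conditioning on the iterates as in Ref. [20]. Put $d=1+\sigma-y^k$. For any $\eta>0$ and small enough $\delta$, w.h.p. all δ-optimal configurations lie in

$$\mathcal A=\{\sigma:\ |\langle d,y^j\rangle|\le\eta,\ \ 0\le j\le k\}.$$

For $k=0$ this is Theorem 1(a). For $k\ge1$ it is the induction hypothesis, because $y^0,\dots,y^k$ are bounded Lipschitz functions of $z^0,\dots,z^{k-1}$.

Let $\Pi$ project onto the orthogonal complement of $y^0,\dots,y^k$. Their Gram matrix has a nonsingular limit, so $d-\Pi d$ has normalized length $O(\eta)$ on $\mathcal A$. Now expand

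$$H(\sigma)=\tfrac12\langle y^k,Wy^k\rangle+\langle d,z^k+hy^{k-1}\rangle+\tfrac12\langle d,Wd\rangle .$$

By state evolution, $\frac12\langle y^k,Wy^k\rangle$ and $\langle y^k-1,z^k\rangle$ both tend to $h(v+t_{k-1})$. Hence, uniformly on $\mathcal A$,

$$H(\sigma)=\langle\sigma,z^k\rangle+\tfrac12\langle\Pi d,W\Pi d\rangle+O(\eta)+o(1). \tag{14}$$

Given $z^0,\dots,z^k$, the matrix $\Pi W\Pi$ is distributed as the projection of a fresh Gaussian matrix. Since $\langle y^k-1,y^k-1\rangle\to t_k$, any two elements of $\mathcal A$ satisfy

$$\langle\Pi d,\Pi d'\rangle=R-t_k+O(\eta)+o(1).$$

So Lemma 5 applies conditionally to the quadratic term in Eq. (14). We take $a=t_k$ and $b=h+z^k+\varepsilon\psi$. Together with Gaussian concentration and $\langle\sigma,1\rangle=\mu+O(\eta)$, it gives w.h.p.

$$\begin{aligned}\max_{\mathcal A}\big[H+\varepsilon\langle\sigma,\psi\rangle\big]&\le\mathbb Eu(t_k,X_{t_k}+\varepsilon\psi)-h\mu-\tfrac12\int_0^1t\gamma\,dt+o_\eta(1)\\&=e_*+\varepsilon\,\mathbb E[M_{t_k}\psi]+O(\varepsilon^2)+o_\eta(1).\end{aligned}$$

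The second line uses $\mathbb Eu(t_k,X_{t_k})=u(-v,h)$ and the boundedness of $u_{xx}(t_k,\cdot)$.

Every δ-optimal $\sigma$ therefore satisfies

$$\varepsilon\big(\langle\sigma,\psi\rangle-\mathbb E[M_{t_k}\psi]\big)\le\delta+O(\varepsilon^2)+o_\eta(1).$$

Take $\varepsilon$ small and of either sign, and then take $\eta$ and $\delta$ small. Since $\langle y^{k+1}-1,\psi\rangle\to\mathbb E[M_{t_k}\psi]$, the induction is complete.

For $k=0$, the statement is equivalent to the asymptotic bound

$$\max_\sigma\big[H+\varepsilon\langle\sigma,\psi(z^0)\rangle\big]\le e_*+\varepsilon\,\mathbb E[M_{t_0}\psi]+o(\varepsilon),$$

because a maximizer on the left is $O(|\varepsilon|)$-optimal. A single weight enters only two row sums. For smooth $\psi$ with bounded derivatives, the Lindeberg estimate of Sec. IV A thus applies unchanged, and the statement extends to general weights.

Approximating sign functions by Lipschitz functions gives the formulas in parts (b) and (c). The $\alpha_k$ increase to $\alpha_\infty$ because $M$ is a continuous bounded martingale. Finally, $\alpha_\infty<1$ because $\mathbb EM_{t_*}^2=t_*<1$.

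### B. The Limit of Predictability

For part (d), run Sec. IV C with $\ell$ Brownian motions that coincide up to $t_*$ and are independent afterwards. The branches share $f_0,\dots,f_{k+1}$. Their later $f_j$ are mutually orthogonal, being either separate auxiliary normals or conditionally independent martingale increments.

Apply the construction of Lemma 6 to the combined list. For the output of one branch, the terms from the other branches vanish. We obtain $\ell$ δ-optimal configurations $\sigma^1,\dots,\sigma^\ell$.

Given the path up to $t_*$, the final values of $M$ on the branches are independent, with mean $M_{t_*}$. The roundings are independent as well. Hence, w.h.p., every $\hat\sigma\in\{\pm1\}^N$ satisfies

$$\min_j\langle\hat\sigma,\sigma^j\rangle\le\Big\langle1,\Big|\frac1\ell\sum_j\sigma^j\Big|\Big\rangle\le\mathbb E|M_{t_*}|+\frac2{\sqrt\ell}+\varepsilon .$$

Taking $\ell$ large and $\varepsilon$ small proves part (d).

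### C. Ensemble Values

Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. Write $u_x(t,x)=2\Phi(\lambda_t(x))-1$, so that $\lambda_t$ is odd. For $t\le t_*$, we claim that

$$(1-t)^{-1/2}\le\lambda_t'\le(t_*-t)^{-1/2}. \tag{15}$$

For the upper bound, $u_x(t,\cdot)$ is a Gaussian average, with variance $t_*-t$, of a function bounded by $1$. Among variables $M\in[-1,1]$ with mean $2\Phi(\lambda)-1$, the largest value of $\mathbb E[MZ]$ is $2\varphi(\lambda)$.

For the lower bound, it suffices by (P2) to take $\gamma$ bounded. Then $\Phi(\lambda_t(x))$ is the Wiener measure of the event that the diffusion started at $(t,x)$ ends above zero. The drift is nondecreasing in space. So the event for $x+\delta$ contains the event for $x$, enlarged by all perturbations of supremum norm less than $\delta$. These include the open Cameron-Martin ball of radius $\delta/\sqrt{1-t}$. The Gaussian isoperimetric inequality [21] gives the bound.

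Put $\kappa=\Phi^{-1}(\rho_*)$, $T=1+v=4\Phi(\kappa)$ and $\tau=1-t_*$, so that $\theta=T-\tau$.

**Density.** By Eq. (5), $\lambda_{-v}(h)=\kappa$ and $h=2\varphi(\kappa)\lambda_{-v}'(h)$. Eq. (15) then gives $\kappa\sqrt\theta\le h\le\kappa\sqrt T$ and $2\varphi(\kappa)/\sqrt T\le h\le2\varphi(\kappa)/\sqrt\theta$. Hence

$$\kappa(T-\tau)\le2\varphi(\kappa)\le\kappa T. \tag{16}$$

Since $\Phi(0.306)\approx0.6202$ and $\varphi(0.306)\approx0.3807$, the right inequality forces $\kappa>0.306$. So $\rho_*>0.62$ and $T>2.48$.

Next, Eq. (15) gives $|M_{t_*}|\ge|2\Phi(X_{t_*}/\sqrt\tau)-1|$, where $X_{t_*}\sim\mathcal N(h,\theta)$. Setting $h=0$ only lowers the moments of the right side. Therefore

$$1-\tau\ge\frac2\pi\arcsin\frac\theta T,\qquad \mathbb E|M_{t_*}|\ge1-\frac2\pi\arcsin\sqrt{\frac\tau T}. \tag{17}$$

The first inequality says that $(1-\cos\frac{\pi\tau}2)/\tau\le1/T<0.4033$. The left side increases on $(0,1]$ and exceeds $0.4038$ at $\tau=0.335$. Thus $\tau<0.335$.

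Since $\Phi(0.345)\approx0.63495$ and $\varphi(0.345)\approx0.3759$, the left inequality in Eq. (16) now forces $\kappa<0.345$. So $\rho_*<0.635$ and $T<2.54$.

**Prediction.** We have $\tau/T<0.1351<\sin^2(0.12\pi)$. The second inequality in Eq. (17) then gives $\alpha_\infty>0.88$.

**Alignment with the row sums.** Let $g$ be a standard normal, representing a normalized row sum. The conditional probability of a one is $p(g)=\Phi\big(\lambda_{t_0}(h+(1+\mu)g)\big)$. It has mean $\rho_*$, and $\alpha=\frac12+\mathbb E[\mathrm{sign}(g)\,p(g)]$.

Compare $p$ with the profiles $\Phi\big((\kappa+rg)/\sqrt{1-r^2}\big)$, which have the same mean. The slope bounds in Eq. (15) correspond to

$$r^2=\rho_*>0.62\qquad\text{and}\qquad r^2=T^2/4\theta<0.7315 .$$

If two profiles have equal means and one is everywhere steeper in the probit scale, they cross once. The steeper one then has the larger correlation with $\mathrm{sign}(g)$. So $\alpha$ lies between the values, at these two $r$, of the Gaussian orthant probability

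$$\frac12+\frac1\pi\int_0^{\arcsin r}\exp\Big(-\frac{\kappa^2}{2\cos^2\vartheta}\Big)d\vartheta .$$

The integrand is at least $1-\kappa^2/(2\cos^2\vartheta)$ and at most $e^{-\kappa^2/2}$. This gives

$$\alpha>\tfrac12+\tfrac1\pi(0.9065-0.0761)>0.76,\qquad \alpha<\tfrac12+\tfrac1\pi(1.0262)(0.9543)<0.82 .$$

The proofs of Theorems 1 and 2 are now complete.

## VI. Conclusions

We have shown that random QUBO selects a unique density of ones, at which it is an SK model in a Gaussian field with no overlap gap. The few percent left by the greedy rule of Ref. [1] can therefore be reduced below any fixed tolerance in $O(N^2)$ time. The testbed ensemble is not asymptotically hard to approximate, so reaching a fixed relative accuracy on it in polynomial time is no evidence of an advantage over classical algorithms.

The alignment of about 80% reported in Ref. [1] is consistent with the limit $\alpha$. It understates the redundancy, however. For Gaussian weights, the fraction of variables that can be predicted in all near-optimal solutions at once is exactly $\alpha_\infty>0.88$, and the iteration in Eq. (6) approaches it.

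Several questions remain open. We have not bounded how the number of iterations depends on $\varepsilon$. Our results say nothing about finding the exact optimum, or about the finite-size exponent proposed in Ref. [1]. Theorem 2 with $k\ge1$ is proved only for Gaussian weights. Finally, the variance $v$ in Eq. (2) becomes negative below density $1/4$, where our argument stops. In view of Ref. [13], low densities are the natural place to look for hard testbeds.
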